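\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\vphi}{\varphi}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\eps}{\bm{\varepsilon}}

\begin{document}

\title{Using one Breit-Wheeler and one Compton spectrum to determine\\ nonlinear vacuum birefringence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear vacuum birefringence can be inferred from pair creation through a dispersion relation. Existing schemes approximate the laser field locally and need pair rates beyond any measured range. We remove both limitations. To leading order in $\alpha$, and for a plane-wave pulse of any shape, polarisation and intensity, the birefringent phase shift at every photon energy is an explicit integral over two spectra: a nonlinear Breit-Wheeler spectrum at one photon energy and a nonlinear Compton spectrum at one electron energy. The formula contains no laser parameter, needs no scan or extrapolation, and obeys a sharp error bound. We also show that pair yields alone cannot be sufficient for all pulses, and give a rigorous enclosure when only the pulse fluence is added to the pair data.
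\end{abstract}
\maketitle

A photon crossing a strong field acquires a polarisation-dependent phase from its coupling to virtual electron-positron pairs~\cite{HE,Toll}. Searches for this vacuum birefringence with X-ray probes of optical lasers~\cite{Heinzl06,Matheron} address its weak-field limit. Direct access to the nonlinear regime, where the strong-field parameter $\chi$ is of order one, calls for polarimetry of GeV photons~\cite{Bragin}. Borysov \emph{et al.}~\cite{Borysov}, building on~\cite{Toll,HS}, proposed an indirect route. One measures the yield of polarised nonlinear Breit-Wheeler pair creation (NBW) over a range of laser intensities and takes its Hilbert transform in $\chi$. For a set-up modelled on LUXE~\cite{LUXE}, they recover the ratio of flip to no-flip amplitudes to within $10\%$ for $0.5<\chi<3$.

Two approximations limit that scheme. An intensity scan can stand in for an energy scan only within the locally constant field approximation (LCFA), and the yield above the largest measured $\chi$ has to be dropped or extrapolated. King, Heinzl and Blackburn~\cite{KHB} instead transformed in the photon energy, using the locally monochromatic approximation. This extends the range of validity considerably, but it is still a local approximation and it needs the pair rate at all energies.

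Here we show that neither approximation is necessary. The dispersion integral can be carried out over the \emph{momentum spectrum} recorded at a single beam energy. The part of it that pair creation cannot reach is supplied exactly by nonlinear Compton scattering in the same pulse. The ingredients are known: the one-loop amplitude in a plane wave~\cite{BMS,Dinu}, the crossing relation between the two tree-level processes~\cite{Ritus,DT,Torgrimsson}, and the fact that recoil enters their phases through one variable~\cite{BKS,Lindhard,KK}. What is new, to our knowledge, is their combination into a closed relation between observables, Eq.~(\ref{main}), and the error bounds that follow from it.

\emph{Theory}. Let $\ba(\vphi)$ be the transverse potential of a plane wave, multiplied by the charge and divided by the electron mass $m$. Here $\vphi=\varkappa\cdot x$ and $\varkappa$ is the laser wavevector. We assume only that $\ba$ is smooth and vanishes outside an interval $[0,L]$. A particle of momentum $k$ has energy parameter $\eta=\varkappa\cdot k/m^2$, and $\chi=\eta|\ba'|$. We work to leading order in $\alpha$ and to all orders in $\ba$.

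Photon polarisations are transverse unit vectors $\eps$ in lightfront gauge. We take any real orthonormal pair $\ve_1,\ve_2$ and put $\eps_\pm=(\ve_1\pm i\ve_2)/\sqrt2$. The one-photon S-matrix is $1+i(\alpha/\eta)\M$, and our main target is the birefringent phase shift
\begin{equation}
\delta(\eta)=\frac{\alpha}{\eta}\,\mathrm{Re}\,(\M_{22}-\M_{11}).
\end{equation}
For a laser polarised along $\ve_1$, this is the real part of the helicity-flip amplitude up to normalisation, since $2\M_{+-}=\M_{11}-\M_{22}$.

Both tree-level processes are built from
\begin{equation}
(I_0,\bI)=\int\!\ud\vphi\,(1,\br-\ba)\,
e^{i\nu\int^{\vphi}\ud\vphi'[1+(\br-\ba)^2]} .
\label{I}
\end{equation}
Suppose a photon $(\ell,\eta)$ creates a positron $q$ with lightfront fraction $s$, and put $u=4s(1-s)$. Suppose an unpolarised electron $(p,\eta_e)$ emits a photon $\ell$ with lightfront fraction $t$, and put $\lambda=t^2/[2(1-t)]$. Summed over final spins, the standard probabilities~\cite{BKS,DT,KingTang,Tang} are
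\begin{align}
\frac{\ud\prob_\varepsilon}{\ud s\,\ud^2\br}&=\frac{\alpha\nu}{\pi^2\eta u}
\Big[|I_0|^2+(1-u)|\eps\cdot\bI|^2+|\eps\times\bI|^2\Big],\label{bw}\\
\frac{\ud\prob^e_\varepsilon}{\ud t\,\ud^2\br}&=\frac{\alpha\nu}{2\pi^2\eta_e}
\Big[|\eps^*\!\cdot\bI|^2\nonumber\\
&\qquad+\frac\lambda2\big(|I_0|^2+|\eps^*\!\cdot\bI|^2+|\eps^*\!\times\bI|^2\big)\Big].\label{nc}
\end{align}
Up to a sign, $\br=(\mathbf q^\perp-s\bm\ell^\perp)/m$ in (\ref{bw}) and $\br=(\bm\ell^\perp-t\mathbf p^\perp)/(tm)$ in (\ref{nc}). The variable $\nu$ is
\begin{equation}
\nu=\frac{2}{\eta u}\quad\text{(NBW)},\qquad
\nu=\frac{t}{2\eta_e(1-t)}\quad\text{(Compton)}.
\label{nu}
\end{equation}
Define the non-negative functions
\begin{align}
U(\nu)&=\frac{\nu}{\pi^2}\int\!\ud^2\br\,\big(|I_0|^2+|\bI|^2\big),\nonumber\\
T_\varepsilon(\nu)&=\frac{\nu}{\pi^2}\int\!\ud^2\br\,|\eps\cdot\bI|^2,
\label{UT}
\end{align}
and the differences $D=T_1-T_2$ and $C=T_+-T_-$. They depend on the pulse but not on the beam. For $j=1,2$ the spectra become
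\begin{equation}
\frac{\ud\prob_j}{\ud s}=\frac\alpha\eta\Big(\frac Uu-T_j\Big),\qquad
\frac{\ud\prob^e_j}{\ud t}=\frac{\alpha}{2\eta_e}\Big(T_j+\frac\lambda2U\Big).
\label{spectra}
\end{equation}
For helicity states, using $|\eps_\pm\times\bI|=|\eps_\pm\cdot\bI|$,
\begin{align}
\frac{\ud(\prob_+-\prob_-)}{\ud s}&=\frac\alpha\eta\Big(\frac2u-1\Big)C,\nonumber\\
\frac{\ud(\prob^e_--\prob^e_+)}{\ud t}&=\frac{\alpha}{2\eta_e}(1+\lambda)\,C.
\label{helspec}
\end{align}

The same functions determine the loop. In Appendices A and B we derive, for every $\eta>0$ and with $y=\eta\nu/2$,
\begin{align}
\M_{jj}&=\frac{\eta^2}{4\pi}\int_0^\infty\!\ud\nu\,\nu\,\big[U K_1(y)-T_jK_2(y)\big],\label{Mjj}\\
\M_{++}-\M_{--}&=\frac{\eta}{2\pi}\int_0^\infty\!\ud\nu\,C\,\big[2K_0(y)-K_1(y)\big].\label{Mhel}
\end{align}
The kernels
\begin{equation}
K_n(y)=\int_0^1\!\ud s\,\frac{u^n}{1-(y+i0)^2u^2}
\label{K}
\end{equation}
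do not depend on the pulse. They are elementary functions whose only singularity is an integrable inverse square root at $y=1$ (Appendix C). Using (\ref{Mjj}) for two bases $45^\circ$ apart, together with (\ref{Mhel}), gives the whole $2\times2$ matrix $\M$.

\emph{Toward experiment.} Subtracting (\ref{Mjj}) for the two polarisations eliminates $U$:
\begin{equation}
\delta(\eta)=\frac{\alpha\eta}{4\pi}\int_0^\infty\!\ud\nu\,\nu\,D(\nu)\,K_2^r(\eta\nu/2),
\label{deltaD}
\end{equation}
where $K_2^r=\mathrm{Re}\,K_2$. It remains to measure $D$. Choose one photon energy $\eta_\gamma$ and one electron energy $\eta_e$, and record
\begin{equation}
\Delta_\gamma(s)=\frac{\ud(\prob_2-\prob_1)}{\ud s},\qquad
\Delta_e(t)=\frac{\ud(\prob^e_1-\prob^e_2)}{\ud t}.
\end{equation}
By (\ref{spectra}), at equal $\nu$,
\begin{equation}
\alpha D=\eta_\gamma\Delta_\gamma=2\eta_e\Delta_e .
\label{cross}
\end{equation}
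According to (\ref{nu}), the pair spectrum covers $\nu\ge2/\eta_\gamma$. The remaining interval $\nu<2/\eta_\gamma$ could be reached in NBW only with harder photons. In Compton scattering it is simply the soft end of the spectrum, $t<t_*=4\eta_e/(\eta_\gamma+4\eta_e)$.

We split (\ref{deltaD}) at $\nu=2/\eta_\gamma$ and change variables with (\ref{nu}), noting that $s\in(0,1)$ covers its range of $\nu$ twice. This gives our main result:
\begin{align}
\delta(\eta)={}&\frac{\eta}{32\pi\eta_\gamma}\int_0^1\!\ud s\,
\frac{|1-2s|\,\Delta_\gamma(s)}{s^3(1-s)^3}\,
K_2^r\!\Big(\frac{\eta}{4\eta_\gamma s(1-s)}\Big)\nonumber\\
&+\frac{\eta}{8\pi\eta_e}\int_0^{t_*}\!\ud t\,
\frac{t\,\Delta_e(t)}{(1-t)^3}\,
K_2^r\!\Big(\frac{\eta t}{4\eta_e(1-t)}\Big).
\label{main}
\end{align}
It holds for all positive $\eta$, $\eta_\gamma$ and $\eta_e$, including probe energies above those of both beams.

Only probabilities and ratios of lightfront momenta appear in (\ref{main}). The intensity, duration and shape of the pulse need not be known. Both integrals run over physical regions, and neither requires a principal value. Where the two spectra overlap in $\nu$, (\ref{cross}) provides a parameter-free check on the data. Inserting (\ref{helspec}) into (\ref{Mhel}) gives circular birefringence in the same way.

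The inference is also stable. Suppose that the errors in $\Delta_\gamma$ and $\Delta_e$ are at most $2bs(1-s)$ and $b(1-t)/t$ in modulus, with arbitrary correlations. Then, for every $\eta$ and every pulse,
\begin{equation}
|\text{error in }\delta|\le\frac{2+\sqrt2\ln(1+\sqrt2)}{3\pi}\,b\approx0.344\,b .
\label{stab}
\end{equation}
The constant cannot be lowered (Appendix C).

\emph{Setup}. The pair spectrum could be taken with the coherent bremsstrahlung source of~\cite{Borysov}, at one laser setting. With a broadband source, detecting both leptons fixes $\eta_\gamma$ and $s$ for each event. If the focus is treated as a family of plane waves, as in~\cite{Borysov}, then (\ref{main}) holds for averages over the family, because it is linear and its kernels are universal. The same applies to shot-to-shot fluctuations. The photon and electron beams must sample the family with the same weights.

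The electron energy is free, and a low value is advantageous. Multiple emission is common in an intense pulse, but when recoil is negligible the mean photon spectrum is still the first-order one~\cite{Glauber}. As a rough illustration, take head-on collisions with $1.55\,$eV light. Photons of $12\,$GeV have $\eta_\gamma\approx0.14$ and electrons of $85\,$MeV have $\eta_e\approx10^{-3}$. Then $t_*\approx0.03$, so the Compton polarisation is needed only up to a few MeV. The fractional energy loss is about $\frac23\alpha\eta_e\int\ba'^2\,\ud\vphi$, or roughly $1\%$ for a 16-cycle sine-squared pulse of peak amplitude $10$.

We now turn to two applications. Both use the exact moments (Appendix B)
\begin{align}
\int_0^\infty\!\ud\nu\,\nu\,U&=\frac E2,\qquad
\int_0^\infty\!\ud\nu\,\nu\,T_j=\frac{E}{24}+\frac{E_j}{4},\label{mom1}\\
\int_0^\infty\!\ud\nu\,\nu^3U&=\int\!\ud\vphi\,\Big(\tfrac14|\ba''|^2+|\ba'|^4\Big).\label{mom3}
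\end{align}
Here $E_j=\int\ud\vphi\,(\ve_j\cdot\ba')^2$, and $E=E_1+E_2$ is proportional to the fluence. The moments of $T_j$ are the Larmor formula with its familiar $7:1$ polarisation ratio.

\paragraph*{Vacuum birefringence:}
Let the laser be polarised along $\ve_1$. As $\eta\to0$, (\ref{deltaD}) and (\ref{mom1}) give the weak-field result $\delta\simeq\delta_0:=\alpha\eta E/(30\pi)$. The fraction of this value that lies outside the pair window is
\begin{equation}
f=1-\frac4E\int_{2/\eta_\gamma}^\infty\!\ud\nu\,\nu\,D .
\label{f}
\end{equation}
Its size can be judged from the LCFA, in which $D=-2\int\ud\vphi\,\mathrm{Ai}'(z)/z$ with $z=(2\nu/|\ba'|)^{2/3}$. For a constant field with $\chi_0=\eta_\gamma|\ba'|$,
\begin{equation}
f=3\Big[\int_0^{z_0}\!\mathrm{Ai}(z)\,\ud z-z_0\mathrm{Ai}(z_0)\Big],\qquad z_0=\Big(\frac{4}{\chi_0}\Big)^{2/3}.
\end{equation}
Tabulated values give $f\approx0.30$ at $\chi_0=4$, and $f$ grows as $\chi_0$ decreases. The Compton term in (\ref{main}) thus replaces a substantial extrapolation by data.

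Some input beyond pair yields is unavoidable if the method is to work for all pulses. The stretched pulses $\sqrt\Lambda\,\ba(\vphi/\Lambda)$ all have the same $E$, and hence the same $\delta_0$. Yet their pair yields, for any bounded photon spectrum of bounded energy, vanish as $\Lambda\to\infty$ (Appendix D). This holds uniformly over a scan to lower intensities. No rule that depends continuously on these yields can distinguish such pulses from zero field.

If Compton data are unavailable, the single number $E$ is enough for a rigorous enclosure at $\eta<\eta_\gamma$. Let $\delta_\gamma$ be the first term of (\ref{main}) and let $k=K_2(\eta/\eta_\gamma)/K_2(0)$. Appendix D shows that
\begin{equation}
\Big|\delta-\delta_\gamma-\frac{1+k}{2}f\delta_0\Big|\le\frac{(k-1)(1+3f)}{6}\,\delta_0 .
\label{enclose}
\end{equation}
Here $f$ is obtained from the pair spectrum through (\ref{f}), and $f\le7/6$ always. For $\eta\le\eta_\gamma/3$ one has $k<1.094$. The uncertainty is then below $0.071\,\delta_0$ for \emph{every} linearly polarised pulse, and is about $0.03\,\delta_0$ at most when $f=0.3$. This variant takes the weak-field value as input and determines the nonlinear departure from it. It is in the spirit of the finite-band dispersion bounds of~\cite{Milton}.

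\paragraph*{Low energy constants:}
The individual amplitudes $\M_{jj}$ require $U$ and $T_1+T_2$ as well as $D$. The polarisation sum of (\ref{nc}) and the polarisation average of (\ref{bw}) are known multiples of
\begin{equation}
Y(\lambda)=|\bI|^2+\lambda\big(|I_0|^2+|\bI|^2\big),
\end{equation}
with $\lambda=-\eta_\gamma\nu$ in the case of NBW. Since $Y$ is affine in $\lambda$, two unpolarised spectra with different $\lambda$ at the same $\nu$ determine both $U$ and $T_1+T_2$. Two electron energies provide this for all $\nu$, and the pair spectrum can replace one of them for $\nu\ge2/\eta_\gamma$. Then (\ref{Mjj}) gives both refractive indices, and so the ratio of amplitudes studied in~\cite{Borysov}, with no truncation error.

For a laser polarised along $\ve_1$, one can even dispense with polarised photons and polarimetry. In that case $I_2=r_2I_0$, and $Y(-1)=-|I_0|^2$, so
\begin{equation}
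T_2=-\frac{\nu}{\pi^2}\int\!\ud^2\br\;r_2^2\,Y(-1).
\end{equation}
The unpolarised spectra and their second moments in $r_2$ therefore fix $U$, $T_1$ and $T_2$. These separations are exact, but they amplify noise at small $\nu$, where the two Compton values of $\lambda$ differ by $O(\nu^2)$. They also need appreciable recoil, which makes multiple emission harder to control. The bound (\ref{stab}) applies only to the polarised method.

As a check, $K_1(0)=2/3$, $K_2(0)=8/15$ and (\ref{mom1}) give, for $\eta\to0$,
\begin{equation}
\frac{\alpha}{\eta}\M_{jj}\simeq c_j\,\eta E,\qquad c_1=\frac{4\alpha}{90\pi},\quad c_2=\frac{7\alpha}{90\pi}.
\end{equation}
These are the Heisenberg-Euler constants. Thus the weak-field sum rules of~\cite{PV} have counterparts that hold at every intensity.

\emph{Conclusion}.--
One pair spectrum and one Compton spectrum determine nonlinear vacuum birefringence at all photon energies. The local approximation, the scan and the extrapolated tail of earlier schemes are all absent, at the cost of a second measurement in the same laser pulse. The relation is exact for the electron loop in a plane wave at leading order in $\alpha$. It does not include higher loops or corrections to the plane-wave treatment of a focus. We have not simulated an experiment, and the precision attainable with real detectors remains to be assessed.

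\appendix

\section{A. Spectra as Fourier transforms}

The integrals (\ref{I}) are defined by adiabatic switching. Consequently they vanish for $\ba=0$, and so does the integral of $1+(\br-\ba)^2$ against the exponential, which is a total derivative.

In each squared modulus in (\ref{UT}), let the two phases be $\vphi_{1,2}=\sigma\mp\theta/2$, with $\vphi_1$ belonging to the conjugated factor. Let $\langle\cdot\rangle$ denote the average between them, and put $\ba_i=\ba(\vphi_i)$ and
\begin{equation}
\bw_i=\ba_i-\langle\ba\rangle,\quad
\mu=1+\langle\ba^2\rangle-\langle\ba\rangle^2,\quad x=\theta\mu .
\end{equation}
Direct differentiation at fixed $\sigma$ gives
\begin{equation}
x_\theta:=\partial_\theta x=1+\tfrac12(\bw_1^2+\bw_2^2)\ge1 ,
\end{equation}
so $\theta\mapsto x$ is a smooth odd bijection of the real line.

With $\bm\rho=\br-\langle\ba\rangle$, the phase difference is $\nu x+\nu\theta\bm\rho^2$, and $\br-\ba_i=\bm\rho-\bw_i$. The Gaussian integrals, with $\theta\to\theta+i0$, are
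\begin{equation}
\int\!\ud^2\bm\rho\;e^{i\nu\theta\bm\rho^2}\{1,\rho_j\rho_k\}
=\frac{i\pi}{\nu\theta}\Big\{1,\frac{i\delta_{jk}}{2\nu\theta}\Big\}.
\end{equation}
Subtracting the vanishing field-free expression removes the pole at $\theta=0$ and leaves
\begin{align}
T_\varepsilon=\frac i\pi\int\!\frac{\ud\sigma\,\ud\theta}{\theta}\Big[&
\frac{i\,(e^{i\nu x}-e^{i\nu\theta})}{2\nu\theta}\nonumber\\
&+(\eps\cdot\bw_2)(\eps^*\!\cdot\bw_1)\,e^{i\nu x}\Big].
\end{align}
We fold the integral onto $\theta>0$ and integrate the first term by parts. Oscillating terms at infinity are removed by the switching. Since $\int_0^\infty\ud\theta\,\sin(\nu\theta)/\theta=\int_0^\infty\ud x\,\sin(\nu x)/x$, that term equals
\begin{equation}
\frac1\pi\int\!\ud\sigma\!\int_0^\infty\!\ud\theta\;x_\theta\Big(\frac1\theta-\frac1x\Big)\sin\nu x .
\end{equation}
For $U$ we use
\begin{align}
1+(\br-\ba_1)\cdot(\br-\ba_2)={}&\tfrac12\sum_{i}\big[1+(\br-\ba_i)^2\big]\nonumber\\
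&-\tfrac12(\ba_2-\ba_1)^2 ,
\end{align}
in which the sum drops out as a total derivative. For $C$ we use $2(\eps_\pm\cdot\bw_2)(\eps_\pm^*\cdot\bw_1)=\bw_1\cdot\bw_2\pm i\,\bw_1\times\bw_2$.

Now define
\begin{align}
F_U&=\frac{(\ba_2-\ba_1)^2}{\pi\theta},\qquad
F_C=-\frac{2\,\bw_1\times\bw_2}{\pi\theta},\nonumber\\
F_j&=\frac{x_\theta(\mu-1)}{\pi x}-\frac{2(\ve_j\cdot\bw_1)(\ve_j\cdot\bw_2)}{\pi\theta},
\label{F}
\end{align}
and for each of these let $g(x)=\int\ud\sigma\,F/x_\theta$, taken at fixed $x$. The preceding steps give
\begin{align}
\{U,T_j\}&=\int_0^\infty\!\ud x\,\{g_U,g_j\}\sin\nu x,\nonumber\\
C&=\int_0^\infty\!\ud x\,g_C\cos\nu x .
\label{FT}
\end{align}

We need the regularity of these transforms. The functions $F$ are smooth, because $\bw_i=O(\theta)$ and $\mu-1=O(\theta^2)$. They vanish unless $[\vphi_1,\vphi_2]$ meets $[0,L]$. Hence $g_U$ and $g_j$ are smooth and odd, and $g_C$ is smooth and even.

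For $x>L+\int\ba^2\,\ud\vphi$ we have $\theta>L$, and there are two cases.

(i) One end of $[\vphi_1,\vphi_2]$ lies in $[0,L]$. Use that end in place of $\sigma$ as the integration variable. Then $x=\theta+Q-A^2/\theta$, where $Q=\int\ba^2$ and $A=|\int\ba|$ are taken over the window and depend only on that end. Each $F$ is rational in $\theta$, with $F_U=O(\theta^{-1})$ and $F_j,F_C=O(\theta^{-2})$.

(ii) The window contains $[0,L]$. Then $x$ has the same form with constant $Q$ and $A$, and $\sigma$ ranges over a length $\theta-L$. Here $F_U=F_C=0$, while $F_j=O(\theta^{-2})$ is independent of $\sigma$.

In both cases $\theta/x$ is analytic in $1/x$ for large $x$. So each $g$ has a convergent expansion in $1/x$ with no constant term, and that of $g_C$ starts at $x^{-2}$. It follows that $g\in L^2$ and that all its derivatives are integrable. The transforms (\ref{FT}) are therefore bounded, continuous for $\nu>0$, and decay faster than any power of $\nu$.

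\section{B. Dispersion integral and moments}

We use the renormalised one-loop amplitude of Ref.~\cite{Dinu}, Eq.~(34), with its Bessel functions written as integrals over the lightfront fraction. With $\zeta=2/(\eta u)$, it reads
\begin{align}
\M_{\varepsilon\varepsilon}={}&-\frac1\pi\int_0^1\!\ud s\!\int\!\ud\sigma\!\int_0^\infty\!\ud\theta\,e^{-i\zeta x}
\Big\{\frac{(\ba_2-\ba_1)^2}{2u\theta}\nonumber\\
&-\frac{x_\theta(\mu-1)}{2x}
+\Big(1-\frac1u\Big)\frac{(\eps^*\!\cdot\bw_2)(\eps\cdot\bw_1)}{\theta}\nonumber\\
&+\frac{(\eps^*\!\cdot\bw_1)(\eps\cdot\bw_2)}{u\theta}\Big\},
\end{align}
with the usual prescription $\eta\to\eta+i0$. Comparison with (\ref{F}) gives
\begin{align}
\M_{jj}&=-\frac12\int_0^1\!\ud s\!\int_0^\infty\!\ud x\,e^{-i\zeta x}\Big(\frac{g_U}{u}-g_j\Big),\label{Mg}\\
\M_{++}-\M_{--}&=\frac i2\int_0^1\!\ud s\,\Big(\frac2u-1\Big)\!\int_0^\infty\!\ud x\,e^{-i\zeta x}g_C .
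\end{align}
First take $\mathrm{Im}\,\eta>0$, so that $\mathrm{Im}\,\zeta<0$. On $x>0$, the sine and cosine transforms of $e^{-i\zeta x}$ are $\nu/(\nu^2-\zeta^2)$ and $i\zeta/(\nu^2-\zeta^2)$. Plancherel's theorem and (\ref{FT}) then yield
\begin{align}
\M_{jj}&=\frac1\pi\int_0^1\!\ud s\!\int_0^\infty\!\ud\nu\,\frac{\nu\,(U/u-T_j)}{\zeta^2-\nu^2},\label{MU}\\
\M_{++}-\M_{--}&=\frac1\pi\int_0^1\!\ud s\!\int_0^\infty\!\ud\nu\,\frac{(2/u-1)\,\zeta\,C}{\zeta^2-\nu^2}.
\end{align}
At fixed non-real $\eta$, $|\zeta^2-\nu^2|$ exceeds a constant times $u^{-2}$. The integrals thus converge absolutely and may be exchanged. Substituting $(\zeta^2-\nu^2)^{-1}=\tfrac14\eta^2u^2/(1-y^2u^2)$ gives (\ref{Mjj}) and (\ref{Mhel}) for complex $\eta$.

By Appendix C, the kernels are bounded except near $y=\pm1$. Near $y=1$ they are $O(|1-y|^{-1/2})$, and $|1-y|\ge\big|1-|y|\big|$. Dominated convergence therefore lets $\eta$ approach the positive real axis at fixed modulus. This establishes (\ref{Mjj}) and (\ref{Mhel}).

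Two checks are immediate. The imaginary part of (\ref{MU}) reproduces the optical theorem $\prob_j=(2\alpha/\eta)\,\mathrm{Im}\,\M_{jj}$ with the spectrum (\ref{spectra}). For linear polarisation, the LCFA replacements $\bw_1\cdot\bw_2\to-\ba'^2\theta^2/4$ and $x\to\theta+\ba'^2\theta^3/12$ give the form of $D$ quoted in the main text. They also turn (\ref{Mg}) into
\begin{equation}
\M_{22}-\M_{11}=-\int\!\ud\vphi\!\int_0^1\!\ud s\,\frac{\mathrm{Gi}'(z)+i\mathrm{Ai}'(z)}{z},
\end{equation}
with $z=[\chi s(1-s)]^{-2/3}$, in agreement with Eq.~(15) of~\cite{KHB}.

To find the moments, invert (\ref{FT}) and differentiate at $x=0$. The first and third moments of a sine transform are $\frac\pi2g'(0)$ and $-\frac\pi2g'''(0)$. For small $\theta$,
\begin{align}
\bw_{2,1}&=\pm\tfrac12\ba'\theta+O(\theta^2),\nonumber\\
x&=\theta+\tfrac1{12}\ba'^2\theta^3+O(\theta^5),\nonumber\\
\ba_2-\ba_1&=\ba'\theta+\tfrac1{24}\ba'''\theta^3+O(\theta^5).
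\end{align}
Inserting these in (\ref{F}), and integrating $\ba'\cdot\ba'''$ by parts,
\begin{align}
\pi g_j&=\Big(\frac{E}{12}+\frac{E_j}{2}\Big)x+O(x^3),\nonumber\\
\pi g_U&=Ex-x^3\!\int\!\ud\sigma\Big(\frac{|\ba''|^2}{12}+\frac{|\ba'|^4}{3}\Big)+O(x^5).
\end{align}
Equations (\ref{mom1}) and (\ref{mom3}) follow.

\section{C. Kernels and error bound}

Put $u=1-\beta^2$, so that $\int_0^1\ud s$ becomes $\int_0^1\ud\beta$. Then
\begin{equation}
J(y):=\int_0^1\!\frac{\ud\beta}{1-yu}=\frac{\arcsin\sqrt y}{\sqrt{y(1-y)}},
\end{equation}
which is analytic away from $[1,\infty)$. On the real axis,
\begin{align}
J(-y)&=\frac{\mathrm{arsinh}\sqrt y}{\sqrt{y(1+y)}},&&y>0,\nonumber\\
J(y+i0)&=\frac{i\pi/2-\mathrm{arcosh}\sqrt y}{\sqrt{y(y-1)}},&&y>1 .
\end{align}
Partial fractions give
\begin{gather}
K_0=\frac{J(y)+J(-y)}{2},\qquad K_1=\frac{J(y)-J(-y)}{2y},\nonumber\\
K_2=\frac{K_0-1}{y^2}.
\end{gather}
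In particular, $K_2(1/3)/K_2(0)=1.0934\ldots$

For $0\le y<1$, (\ref{K}) shows that $K_2$ is positive and increasing. For $y>1$ we have $\mathrm{Re}\,J(y)<0$ and $J(-y)<1$, so $K_2^r<0$. Moreover, $K_2$ is analytic in the upper half-plane and $O(|y|^{-2})$ at infinity, and $K_2^r$ is even. Closing the contour gives $\int_0^\infty K_2^r\,\ud y=0$. Hence
\begin{align}
\int_0^\infty\!|K_2^r|\,\ud y&=2\int_0^1\!K_2\,\ud y
=\int_0^1\!\ud\beta\,(1-\beta^2)\ln\frac{2-\beta^2}{\beta^2}\nonumber\\
&=\frac23\big[2+\sqrt2\ln(1+\sqrt2)\big].
\label{L1}
\end{align}

By (\ref{nu}) and (\ref{cross}), $\alpha\nu D$ equals $\Delta_\gamma/[2s(1-s)]$ in the pair window and $t\Delta_e/(1-t)$ in the Compton window. The hypothesis of (\ref{stab}) therefore says that the error in $\alpha\nu D$ is at most $b$. By (\ref{deltaD}), the error in $\delta$ is at most $b/(2\pi)$ times (\ref{L1}), which is (\ref{stab}). Equality holds for the error $b\,\mathrm{sgn}\,K_2^r$.

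\section{D. Inference from pair data alone}

Let photons be distributed over $\eta\le\eta_\gamma$ with density at most $n_0$, and denote the moment (\ref{mom3}) by $m_3$. We use $T_j\ge0$ in (\ref{spectra}) and change variable from $\eta$ to $\nu$ at fixed $s$. The number of pairs then satisfies
\begin{align}
N_j&\le\alpha n_0\int_0^1\!\frac{\ud s}{u}\int_{2/(\eta_\gamma u)}^\infty\!\frac{\ud\nu}{\nu}\,U\nonumber\\
&\le\frac{\alpha n_0\eta_\gamma^4m_3}{16}\int_0^1\!\ud s\,u^3=\frac{\alpha n_0\eta_\gamma^4m_3}{35}.
\end{align}
For the pulse $\sqrt\Lambda\,\ba(\vphi/\Lambda)$, the two terms of $m_3$ scale as $\Lambda^{-2}$ and $\Lambda^{-1}$, while $E$ is unchanged. Lowering the amplitude only reduces $m_3$. This proves the statement about stretched pulses.

To derive (\ref{enclose}), take the laser polarised along $\ve_1$ and set
\begin{equation}
\tau_j=\frac4E\int_0^{2/\eta_\gamma}\!\ud\nu\,\nu\,T_j .
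\end{equation}
Positivity and (\ref{mom1}) give $0\le\tau_1\le7/6$, $0\le\tau_2\le1/6$ and $\tau_1-\tau_2=f$. In particular $f\le7/6$ and $\tau_1\le f+1/6$. From (\ref{deltaD}),
\begin{equation}
\frac{\delta-\delta_\gamma}{\delta_0}=f+\frac4E\int_0^{2/\eta_\gamma}\!\!\ud\nu\,\nu\,(T_1-T_2)\Big[\frac{K_2(y)}{K_2(0)}-1\Big].
\end{equation}
On this range $y\le\eta/\eta_\gamma<1$, so the square bracket lies between $0$ and $k-1$. The last term therefore lies between $-(k-1)/6$ and $(k-1)(f+1/6)$. The midpoint and half-width of this interval give (\ref{enclose}).

\begin{thebibliography}{99}
\bibitem{HE} W. Heisenberg and H. Euler, Z. Phys. \textbf{98}, 714 (1936).
\bibitem{Toll} J. S. Toll, Ph.D. thesis, Princeton University (1952).
\bibitem{Heinzl06} T. Heinzl \emph{et al.}, Opt. Commun. \textbf{267}, 318 (2006).
\bibitem{Matheron} A. Matheron \emph{et al.}, arXiv:2610.39867.
\bibitem{Bragin} S. Bragin, S. Meuren, C. H. Keitel and A. Di Piazza, Phys. Rev. Lett. \textbf{119}, 250403 (2017).
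\bibitem{Borysov} O. Borysov, B. Heinemann, A. Ilderton, B. King and A. Potylitsyn, Phys. Rev. D \textbf{106}, 116015 (2022), arXiv:2209.12908.
\bibitem{HS} T. Heinzl and O. Schr\"oder, J. Phys. A \textbf{39}, 11623 (2006).
\bibitem{LUXE} H. Abramowicz \emph{et al.}, Eur. Phys. J. ST \textbf{230}, 2445 (2021).
\bibitem{KHB} B. King, T. Heinzl and T. G. Blackburn, arXiv:2307.14417.
\bibitem{BMS} V. N. Baier, A. I. Milstein and V. M. Strakhovenko, Sov. Phys. JETP \textbf{42}, 961 (1975).
\bibitem{Dinu} V. Dinu, T. Heinzl, A. Ilderton, M. Marklund and G. Torgrimsson, Phys. Rev. D \textbf{89}, 125003 (2014), arXiv:1312.6419.
\bibitem{Ritus} V. I. Ritus, J. Sov. Laser Res. \textbf{6}, 497 (1985).
\bibitem{DT} V. Dinu and G. Torgrimsson, Phys. Rev. D \textbf{102}, 016018 (2020).
\bibitem{Torgrimsson} G. Torgrimsson, New J. Phys. \textbf{23}, 065001 (2021).
\bibitem{BKS} V. N. Baier, V. M. Katkov and V. M. Strakhovenko, \emph{Electromagnetic Processes at High Energies in Oriented Single Crystals} (World Scientific, 1998).
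\bibitem{Lindhard} J. Lindhard, Phys. Rev. A \textbf{43}, 6032 (1991).
\bibitem{KK} K. Krajewska and J. Z. Kami\'nski, Phys. Rev. A \textbf{90}, 052117 (2014).
\bibitem{KingTang} B. King and S. Tang, arXiv:2003.01749.
\bibitem{Tang} S. Tang, Phys. Rev. D \textbf{105}, 056018 (2022).
\bibitem{Glauber} R. J. Glauber, Phys. Rev. \textbf{84}, 395 (1951).
\bibitem{Milton} G. W. Milton, D. J. Eyre and J. V. Mantese, Phys. Rev. Lett. \textbf{79}, 3062 (1997).
\bibitem{PV} V. Pascalutsa and M. Vanderhaeghen, Phys. Rev. Lett. \textbf{105}, 201603 (2010).
\end{thebibliography}

\end{document}
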